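# The exact risk of spectral likelihood-ratio clustering in stochastic block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou recently showed that likelihood-ratio clustering from $K$ adjacency eigenpairs and the vertex degrees has risk within an unspecified constant factor of an oracle. His theorem requires a strong signal and degrees $O(\sqrt n)$. We determine this risk up to a factor $1+o(1)$: it is the risk of the oracle after an explicit Gaussian variable is added to each log-likelihood ratio. We also show that the degrees are not needed, remove the sparsity restriction, allow weak signals down to the consistency threshold, and allow an initial partition with a small constant error. Finally, we determine the local minimax risk up to $1+o(1)$ and show that the spectral risk exceeds it by a factor bounded away from one. For weak signals and equal community sizes this factor is $e^{K/4}$, whatever the connectivity matrix.

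## 1. Introduction

### 1.1 Model and algorithm

Fix $K\ge2$. Vertex $i\in[n]$ has a label $z_i\in[K]$, and community $k$ has $n_k=\pi_kn$ vertices. The adjacency matrix $A$ is symmetric with zero diagonal, and the entries $A_{ij}\sim\mathrm{Bern}(P_{z_iz_j})$, $i<j$, are independent. The loss $\mathrm{Mis}(\hat z,z)$ is the fraction of wrong labels, minimized over permutations of $[K]$. Put

$$p=\max_{k,\ell}P_{k\ell},\qquad \delta=1-\min_{k,\ell}P_{k\ell}/p,\qquad \gamma=np\delta^2 .$$

We consider arbitrary sequences of models such that, for a fixed $c_0>0$,

$$\pi_k\ge c_0,\qquad P_{k\ell}\ge c_0p,\qquad p\le1-c_0,\qquad \sigma_K(P)\ge c_0p\delta,\qquad \gamma\to\infty. \tag{A}$$

Here $\sigma_K$ is the smallest singular value. In the planted partition model $\sigma_K(P)=p\delta$, and $\gamma\to\infty$ is necessary for consistency [4].

A vertex with label $k$ has $b_r\sim\mathrm{Bin}(n'_r,P_{kr})$ neighbours in community $r$, where $n_r'=n_r-\mathbf 1\{r=k\}$. Write $\mathbb P_k$ for the law of $b=(b_r)$. The log-likelihood ratio of $k$ against $\ell$ is

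$$T_{k\ell}=\sum_r\Big[b_r\log\frac{P_{kr}}{P_{\ell r}}+(n'_r-b_r)\log\frac{1-P_{kr}}{1-P_{\ell r}}\Big]. \tag{1}$$

The *oracle* knows $P$ and all other labels, and maximizes the likelihood. Its error probability, averaged over vertices, is $R_{\rm or}$.

Let $D_j$ be the degrees, $\bar D$ their mean, and $\tau=b_0\bar D$ for a large constant $b_0$. Let $W$ be diagonal, with $W_j=\sqrt{\tau/D_j}$ if $D_j>\tau$ and $W_j=1$ otherwise. Let $(U,\Lambda)$ be the $K$ eigenpairs of largest modulus of the *capped* matrix $\tilde A=WAW$, and put $H=U\Lambda U^\top$. We study two reconstructions $X$ of the off-diagonal entries of $A$.

* **Spectrum only** ($\chi=0$): $X_{ij}=H_{ij}$.
* **Spectrum and degrees** ($\chi=1$): $X_{ij}=H'_{ij}+\omega_i/(n-1)$, where $H'=W^{-1}HW^{-1}$ and $\omega_i=D_i-\sum_{j\ne i}H'_{ij}$.

An *update* of a labeling $\hat z$ has two steps. First, $\hat P_{k\ell}$ is the mean of $(X_{ij}+X_{ji})/2$ over $i\ne j$ with $\hat z_i=k$ and $\hat z_j=\ell$. Then every vertex $i$ receives a label $k$ maximizing

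$$\sum_{j\ne i}\phi(X_{ij},\hat P_{k\hat z_j}),\qquad \phi(x,t)=x\log t+(1-x)\log(1-t).$$

The difference of two such scores is called a *contrast*. Ties and undefined operations are resolved arbitrarily.

The case $\chi=1$ is the algorithm of Zhou [1]. He also clips $\hat P$ between a small multiple of $\bar D/n$ and $1/2$. When $p\le1/3$, this clipping is inactive on the events we use, so our results cover it.

### 1.2 Previous results

The best previous guarantee for this problem is [1, Theorem 4.1]. It assumes $\chi=1$, (A) with $\delta\asymp1$, and $np^2=O(1)$, and gives

$$\mathbb E\,\mathrm{Mis}(\hat z,z)\lesssim R_{\rm or}+\mathbb P\{\mathrm{Mis}(\hat z^{(0)},z)>C_0/(np)\}.$$

The constant is not identified, and no guarantee is given for $\chi=0$. Earlier work on spectral methods determined the error exponent in planted partition models [2, 3].

For estimators that may read all edges, the minimax exponent is known [4, 5, 6]. Zhou and Li [7] obtained the minimax risk up to constant factors when $\delta\asymp1$. Exact limiting errors are known in some regimes where the error does not tend to zero [8, 9]. We know of no earlier $1+o(1)$ formula for the spectral risk or the minimax risk under (A).

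### 1.3 New results

Fix $k\ne\ell$, and let $w_r=\operatorname{logit}P_{kr}-\operatorname{logit}P_{\ell r}$. Let $\alpha$ minimize

$$\psi(\alpha)=\sum_rn_r\log\big[P_{kr}^{1-\alpha}P_{\ell r}^{\alpha}+(1-P_{kr})^{1-\alpha}(1-P_{\ell r})^{\alpha}\big],$$

and define $q\in(0,1)^K$ by $\operatorname{logit}q_r=\operatorname{logit}P_{kr}-\alpha w_r$. Put $y=P^{-1}\big(w-\chi(\pi^\top w)\mathbf 1\big)$ and $\kappa(x)=\sum_rn_rx_r(1-x_r)$. Define

$$m_{k\ell}=\sum_r\frac{\kappa(q)-\kappa(P_{r\cdot})}{n_r}(P^{-1}q)_r\,y_r,\qquad s_{k\ell}^2=\sum_{r,r'}\frac{n_r}{n_{r'}}q_r(1-q_r)P_{rr'}(1-P_{rr'})\,y_{r'}^2. \tag{2}$$

With $\xi$ an independent standard normal variable, let

$$\mathcal R(m,s)=\sum_k\pi_k\sum_{\ell\ne k}\mathbb P_k\{T_{k\ell}+m_{k\ell}+s_{k\ell}\xi\le0\}. \tag{3}$$

Write $R_{\rm sp}$ for the value of (3) at the parameters (2).

**Theorem 1.** *Assume (A), let $\chi\in\{0,1\}$, and let $b_0$ be sufficiently large. There is $c_*>0$ with the following property. Let $\hat z^{(0)}$ be any function of $A$ and independent randomness, and put $\mathsf f(x)=\mathbb P\{\mathrm{Mis}(\hat z^{(0)},z)>x\}$. Let $\hat z$ result from a finite, positive, possibly data-dependent number of updates.*

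*(a) For each fixed $C_0$, we have $\mathbb E\,\mathrm{Mis}(\hat z,z)\le CR_{\rm or}+\mathsf f(C_0/\gamma)$. With at least two updates, $\mathsf f(C_0/\gamma)$ may be replaced by $\mathsf f(c_*)$.*

*(b) If $\gamma=o(n)$ and at least two updates are made, then*

$$\big|\mathbb E\,\mathrm{Mis}(\hat z,z)-R_{\rm sp}\big|\le o(R_{\rm sp})+\mathsf f(c_*),\qquad R_{\rm sp}\asymp R_{\rm or}.$$

*(c) Any constant-factor approximate $K$-means clustering of the rows of $U$ has $\mathsf f(C_0/\gamma)=o(R_{\rm or})$ for some $C_0$. With this initializer, (b) becomes $\mathbb E\,\mathrm{Mis}(\hat z,z)=(1+o(1))R_{\rm sp}$.*

Part (a) contains the theorem of [1]. The condition $\gamma=o(n)$ holds whenever $p\to0$ or $\delta\to0$, so (b) covers every model considered there. Choosing the best $K$ rows as centres is a polynomial-time initializer as in (c).

To describe the optimum, let $F_k$ be the joint mass function of independent $\mathrm{Bin}(n_r,P_{kr})$ variables. The Bayes error for guessing $k\sim\pi$ from $b\sim F_k$ is

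$$R_{\rm B}=\sum_b\min_\ell\sum_{k\ne\ell}\pi_kF_k(b).$$

**Theorem 2.** *Assume (A) and $\gamma=o(n)$. Let $\mathcal Z$ be the set of labelings whose community sizes are within $t_n=\lceil(n/\gamma)^{1/4}\rceil$ of $n_1,\dots,n_K$. Then*

$$\inf_{\hat z}\max_{z'\in\mathcal Z}\mathbb E_{z'}\mathrm{Mis}(\hat z,z')=(1+o(1))R_{\rm B}.$$

*The lower bound holds even if $P$ is known. For each fixed $\vartheta\in(0,1]$, a polynomial-time estimator that reads the edges, but knows neither $P$ nor the sizes, has risk at most $(1+C\vartheta+o(1))R_{\rm B}$ on $\mathcal Z$.*

**Corollary 3.** *Assume (A) and $\gamma=o(n)$. For both values of $\chi$:*

*(i) $\liminf R_{\rm sp}/R_{\rm B}>1$.*

*(ii) If $\delta\to0$, then*

$$R_{\rm sp}\sim\sum_{k}\sum_{\ell\ne k}\pi_k\exp\Big(\frac1{8\pi_k}+\frac1{8\pi_\ell}\Big)\mathbb P_k(T_{k\ell}\le0).$$

*If also every $\pi_k\to1/K$, then $R_{\rm sp}\sim e^{K/4}R_{\rm or}\sim e^{K/4}R_{\rm B}$.*

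*(iii) If $K=2$, $n_1=n_2$, $P_{11}=P_{22}=p\to0$ and $P_{12}=p/4$, then*

$$R_{\rm sp}/R_{\rm or}\to\sum_{j\in\mathbb Z}2^j\,\Phi(-3j/\sqrt{20})\approx2.46,$$

*where $\Phi$ is the standard normal distribution function.*

The model in (iii) is simulated in [1]. With $np=4\log n$, the ratio observed there falls from $2.96$ to $2.74$ as $n$ grows from $2000$ to $64000$.

We do not identify the constant when $\gamma\asymp n$. Unlike [6, 7], we require $P$ to have full rank. Part (i) concerns the two procedures above, not every function of the spectrum.

**Method and credit.** The main new step is to condition on the count vector $b$ of the tested vertex. Up to $o(1)$, the spectral error in its contrast is then an explicit shift plus a sum sampled without replacement, and this sum is asymptotically normal. We borrow several tools:

* tilting with normal approximation [10, 7];
* leave-one-out eigenvectors [2] and truncation of spectral rows [3, 1];
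* from [1], the cancellation of the mean error by projection, and the removal of fitted quantities before conditioning;
* for Theorem 2, the reduction to one vertex [4] and leave-one-out refinement [5].

## 2. The one-vertex testing problem

Throughout, $n$ is large. Constants $c,C>0$ depend only on $K$, $c_0$ and previously fixed constants. The norm $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_1$ is the sum of absolute entries, and $U_j$ is row $j$ of $U$. Put $d=np$, $\lambda=d\delta$ and $\eta=\gamma^{-1/2}+(\gamma/n)^{1/2}$. Then

$$\gamma\le\lambda\le d\le n,\qquad \sqrt d/\lambda=\gamma^{-1/2},\qquad p\delta\le\sqrt p\,\delta=\sqrt{\gamma/n}\le\eta\le2. \tag{4}$$

By (A), and because $\mathbf 1=Pe_1/p+O(\delta)$,

$$\|P^{-1}a\|\le C/p\qquad\text{if }\|a\|\le C\delta\text{ or }a=\mathbf 1. \tag{5}$$

Fix $k\neq\ell$ and write $T=T_{k\ell}$. Two rows of $P$ differ by at least $\sqrt2\sigma_K(P)$ in norm, so $\|w\|\asymp\delta$ and $\psi''\asymp\gamma$ on $[0,1]$. Since $\psi(0)=\psi(1)=0$, we get $\alpha\in[c,1-c]$ and $J_{k\ell}:=-\psi(\alpha)\asymp\gamma$.

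A single trial contributes $O(p\delta^2)=O(\gamma/n)$ to $\psi$ and $\psi'$. Hence $\mathbb E_kT\asymp\gamma$, and the law $Q=Q_{k\ell}$ of independent $\mathrm{Bin}(n_r',q_r)$ variables satisfies

$$\frac{d\mathbb P_k}{dQ}=e^{-J_{k\ell}+\alpha T+O(\gamma/n)},\qquad \mathbb E_QT=O(\gamma/n),\qquad V:=\mathrm{Var}_QT\asymp\gamma. \tag{6}$$

The Berry–Esseen error for $T$ under $Q$ is $O(\delta/\sqrt\gamma)$. So, for a large constant $L_0$,

$$Q(x\le T\le x+1)\le \frac C{\sqrt\gamma}\ \text{ for all }x,\qquad Q(x<T<x+L_0)\ge \frac c{\sqrt\gamma}\ \text{ for bounded }x. \tag{7}$$

Let $J=\min J_{k\ell}$ and $R_*=\gamma^{-1/2}e^{-J}$. Summing over unit intervals gives, for bounded $x$ and $0<\epsilon\le1$,

$$\mathbb P_k(T<x)\asymp\mathbb P_k(T\le x)\asymp\gamma^{-1/2}e^{-J_{k\ell}},\qquad \mathbb E_k\min(\epsilon,e^{-T})\le C\epsilon^{1-\alpha}R_*. \tag{8}$$

In particular $R_{\rm or}\asymp R_*$. We call a quantity *negligible* if it is $o(R_*)$, and fix $S\ge1$ with $R_*\ge e^{-S\gamma}$. Statements (6)–(8) and the next lemma hold for any numbers of trials within one of the $n_r$.

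**Lemma 4.** *For distinct $k_1,k_2,k_3$, the sum $\sum_b\min(F_{k_1},F_{k_2},F_{k_3})$ is negligible.*

*Proof.* Choose $r$ and order the three labels so that the numbers $\operatorname{logit}P_{k_jr}$ are nondecreasing in $j$ and have range at least $c\delta$. Every $\alpha$ lies in $[c,1-c]$, so the $r$th success probabilities of $Q_{k_1k_2}$ and $Q_{k_2k_3}$ differ by at least $cp\delta$. Thus $\sum_b\sqrt{Q_{k_1k_2}Q_{k_2k_3}}\le e^{-c\gamma}$. By (6), $\min(F_k,F_\ell)\le Ce^{-J}Q_{k\ell}$. The sum is therefore at most $Ce^{-J-c\gamma}$. ∎

Call $b$, or its vertex, *$L$-typical* if $|b_r-n_r'P_{kr}|\le L\lambda$ for all $r$. For $L\ge1$ this fails with probability at most $2Ke^{-cL\gamma}$, by Bernstein's inequality. Fix $c_1\in(0,1]$ so small that $c_1$-typical vectors have $T_{k\ell}\ge c\gamma$ for all $\ell\ne k$. Let

$$\mathcal N_\ell=\{b:\ |b_r-n_r'q_r|\le\lambda\gamma^{-1/8}\text{ for all }r\}.$$

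Its elements are $2$-typical.

**Lemma 5.** *Fix $k$ and $L\ge2$. Let $Y_\ell$, $\ell\ne k$, be random variables with $\mathbb E[e^{|Y_\ell|}\mid b]\le C$ for $L$-typical $b$. Put*

$$\mathsf p=\mathbb P_k\{b\text{ is $L$-typical and }\min_\ell(T_{k\ell}+Y_\ell)\le0\}.$$

*Then $\mathsf p\le CR_*$. Suppose also that $m_\ell,s_\ell,1/s_\ell$ are bounded, and that the law of $(Y_\ell-m_\ell)/s_\ell$ given $b$ tends to $N(0,1)$ along every sequence $b\in\mathcal N_\ell$. Then*

$$\mathsf p=\sum_{\ell\ne k}\mathbb P_k(T_{k\ell}+m_\ell+s_\ell\xi\le0)+o(R_*).$$

*Proof.* For typical $b$, Markov's inequality gives $\mathbb P(T_{k\ell}+Y_\ell\le0\mid b)\le C\min(1,e^{-T_{k\ell}})$. The first claim follows from (8).

Two of these events occur together with probability at most $C\mathbb E_k\min(1,e^{-T_{k\ell}},e^{-T_{k\ell'}})$, which is negligible by Lemma 4. So we may treat each $\ell$ separately. The difference

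$$\big|\mathbf 1\{b\text{ typical}\}\,\mathbb P(T+Y_\ell\le0\mid b)-\Phi(-(T+m_\ell)/s_\ell)\big|$$

is at most $C\min(1,e^{-T})$. It is uniformly $o(1)$ on $\mathcal N_\ell$, because $\Phi$ is continuous. By (8), its integral over $\mathcal N_\ell$ is negligible. By (6) and Chebyshev's inequality, its integral over the complement is at most $Ce^{-J}Q(\mathcal N_\ell^c)\le Ce^{-J}\gamma^{-3/4}$. ∎

We also need bounds on the parameters (2). By (5), $\|y\|\le C/p$ and $\|P^{-1}q\|\le C$. Hence $|m_{k\ell}|\le C\delta$ and $s_{k\ell}\asymp p\|y\|\le C$. Taylor expansion gives $p(1-p)w=P(e_k-e_\ell)+O(p\delta^2)$, so

$$p(1-p)y=e_k-e_\ell+O(\delta),\qquad s_{k\ell}^2=\pi_k^{-1}+\pi_\ell^{-1}+O(\delta). \tag{9}$$

If $\gamma=o(n)$, then $s_{k\ell}$ is also bounded below. Indeed, along a subsequence either $\delta\to0$ and (9) applies, or $p\to0$ and $P/p$ tends to an invertible matrix. In the second case the limiting rows are not proportional. So $\lim w$ is not a multiple of $\mathbf 1$, and $\lim py\ne0$.

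## 3. A good event

Let $Z$ be the $n\times K$ membership matrix, $M=ZPZ^\top$ and $E=\tilde A-M$. Call a vertex *heavy* if its degree exceeds $\tau_0=c_0b_0d/4$. Call it *bad* if it is heavy or has a heavy neighbour.

**Lemma 6.** *If $b_0$ is large enough, then*

$$\mathbb E\sum_{j\text{ bad}}(D_j+d)^2\le ne^{-3Sd}. \tag{10}$$

*Moreover, the following hold on an event $\mathcal E$ whose complement is negligible.*

* *(E1) $c_0d/2\le\bar D\le2d$. In particular $\tau\ge2\tau_0$.*
* *(E2) $\sum_{j\text{ bad}}(D_j+d)^2\le ne^{-d}$. In particular no vertex is bad if $d>\log n$.*
* *(E3) $\|E\|\le C\sqrt d$.*
* *(E4) At most $C(n/\gamma^2+1)$ vertices are not $c_1$-typical.*

*Proof.* Since $\mathbb Ee^{D_j}\le e^{2d}$, a union bound over neighbours gives $\mathbb P(j\text{ bad})\le(1+d)e^{1+2d-\tau_0}$. Cauchy–Schwarz and $\mathbb E(D_j+d)^4\le Cd^4$ give (10). Markov's inequality then gives (E2). By Chernoff's bound, (E1) fails with probability at most $2e^{-cnd}$.

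For (E3), first let $d>\log n$. Then $\tilde A=A$ under (E1) and (E2). Apply the bound $\mathbb P(\|A-\mathbb EA\|>C\sqrt d+t)\le ne^{-ct^2}$ of [12, Corollary 3.12 and Remark 3.13], with $t$ a large multiple of $\sqrt d$.

For $d\le\log n$ we use [11, Theorem 2.1], which states the following for $r\ge1$. With probability at least $1-n^{-r}$, suppose $A'$ is obtained by reducing the weights of edges at no more than $10n/d$ vertices, and its rows have squared norm at most $d'$. Then $\|A'-\mathbb EA\|\le Cr^{3/2}(\sqrt d+\sqrt{d'})$. Under (E1) and (E2) this applies to $\tilde A$ with $d'=\tau$. Take $r=2S$. In both ranges $\|\mathbb EA-M\|\le p$.

For (E4), fix a community $r$, a sign, and a set of $\nu$ vertices. The sum of their centred counts $b_r$ is a sum of independent centred terms bounded by $2$, with variance at most $2\nu d$. It deviates by $c_1\nu\lambda$ in the chosen direction with probability at most $e^{-c\nu\gamma}$. If $\nu\ge n/\gamma^2$, there are at most $(e\gamma^2)^\nu$ such sets. The union bound is negligible for $\nu=\lceil n/\gamma^2+C\rceil$. ∎

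We record the spectral consequences. Let $M'$ be $M$, or $M$ with one row and the same column set to zero. Let $\Pi'$ project onto its range. Its $K$ nonzero eigenvalues have moduli in $[c\lambda,d]$.

Suppose $B$ is symmetric and $\|B-M'\|\le C\sqrt d$. By Weyl's inequality, the $K$ eigenvalues of $B$ of largest modulus have moduli in $[c\lambda,Cd]$. Their spectral projector $\Pi_B$ and its complement $\Pi_B^\perp$ satisfy

$$\|\Pi_B^\perp B\|\le C\sqrt d,\qquad\|\Pi_B^\perp M'\|\le C\sqrt d,\qquad\|\Pi_B-\Pi'\|\le C\gamma^{-1/2}. \tag{11}$$

The first bound is again Weyl's inequality, and each bound implies the next.

On $\mathcal E$ this applies to $\tilde A$. Write $\Pi=UU^\top$ and $N=\tilde A-H=\Pi^\perp\tilde A\Pi^\perp$, and let $\Pi_*$ project onto the range of $Z$. For $a\in\mathbb R^K$ we have $Za=Mv$ with $v_j=(P^{-1}a)_{z_j}/n_{z_j}$. So (5) and (11) give

$$\|NZa\|\le C\sqrt n\qquad\text{if }\|a\|\le C\delta\text{ or }a=\mathbf 1. \tag{12}$$

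The matrix $MU\Lambda^{-1}=U-EU\Lambda^{-1}$ has norm at most $2$, and its rows are constant on communities. Hence

$$\|U_j\|\le C/\sqrt n+C\|(EU)_j\|/\lambda. \tag{13}$$

**Proof of Theorem 1(c).** This is the standard argument of [15]. On $\mathcal E$ we have $\|U-\Pi_*U\|_F^2\le C/\gamma$, and the $K$ distinct rows of $\Pi_*U$ are at least $c/\sqrt n$ apart. The matrix of assigned centres is therefore within squared Frobenius distance $C/\gamma$ of $\Pi_*U$. So all but $Cn/\gamma$ vertices have their centre within a third of this separation from their row of $\Pi_*U$. These vertices meet every community, and there are only $K$ centres. Hence they are clustered correctly. ∎

## 4. One update, uniformly over its input

Let $L\ge2$ be a large constant, chosen after $b_0$. Call $i$ *tame* if it is not bad, is $L$-typical, and satisfies

$$\|U_i\|\le2L/\sqrt n,\qquad|(N\mathbf 1)_i|\le\lambda .$$

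Let $\Xi$ be the largest absolute entry of $Z^\top(A-\mathbb EA)Z$. For the pair $(k,\ell)$ put

$$a^{k\ell}=w-\chi\bar w\mathbf 1,\qquad \bar w=\frac1{n-1}\sum_rn'_rw_r.$$

**Lemma 7.** *There is $c_*>0$ such that the following holds on $\mathcal E$, simultaneously for all labelings $\hat z$ that differ from $z$ at $\epsilon n\le c_*n$ vertices. Put $\varrho=\gamma\epsilon+\sqrt{\gamma\epsilon}+\eta+\delta\Xi/n$.*

*(a) $\max_{k,\ell}|\hat P_{k\ell}-P_{k\ell}|\le C\varrho/(n\delta)\le c_0p\delta/2$.*

*(b) At a tame vertex $i$ with $z_i=k$, the fitted contrast of $k$ against $\ell$ equals*

$$T_{k\ell}+\sum_{j\ne i}(H_{ij}-A_{ij})a^{k\ell}_{z_j}+O(\varrho).$$

*(c) The updated labeling differs from $z$ at no more than $C(n/\gamma^2+1)$ vertices.*

*Proof.* We first bound the effect of the cap. By (E2) and Cauchy–Schwarz, $\sum_j(W_j^{-1}-1)\|U_j\|\le C\sqrt n\,e^{-d/2}$. Also $\sum_j\|U_j\|\le\sqrt{Kn}$ and $|H_{jj'}|\le Cd\|U_j\|\|U_{j'}\|$. Therefore

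$$\|H'-H\|_1+\|A-\tilde A\|_1\le\frac{Cn}d,\qquad\sum_j|H_{jj}|\le Cd,\qquad\|(H'-H)_i\|_1\le\frac Cd\ \text{ for tame }i. \tag{14}$$

With (E3), this gives $\Xi\le Cn\sqrt d$. So $\varrho\le\gamma\epsilon+C\sqrt\gamma$.

(a) Let $\hat Z$ be the membership matrix of $\hat z$. Every fitted community has at least $cn$ vertices, and the mean of $M$ over the fitted block $(k,\ell)$ is $P_{k\ell}+O(p\delta\epsilon)$. It remains to show that the off-diagonal sum of $X-M$ over a fitted block is $O(n\varrho/\delta)$.

Since $\|H-M\|\le C\sqrt d$ and $\|\hat Z-Z\|\le\sqrt{2\epsilon n}$,

$$\hat Z^\top(H-M)\hat Z=Z^\top EZ-Z^\top NZ+O(n\sqrt{d\epsilon}).$$

The first term is $O(\Xi+d+n/d)$ by (14). The second has norm at most $\|N\|\|\Pi^\perp Z\|^2\le Cn\sqrt d/\gamma$. Removing the diagonal costs $O(d)$. By (4), all these terms are $O(n\varrho/\delta)$.

For $\chi=1$ there is a further error of at most $\|H'-H\|_1+\|\hat Z^\top\omega\|$. By (14), $\|\omega-N\mathbf 1\|_1\le C(d+n/d)$. By (12),

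$$\|\hat Z^\top N\mathbf 1\|\le\|\Pi^\perp\hat Z\|\,\|N\mathbf 1\|\le Cn(\gamma^{-1/2}+\sqrt\epsilon).$$

This proves the first inequality in (a). The second holds for small $c_*$, because $\varrho/(n\delta)=p\delta\varrho/\gamma$.

(b) Suppose a real row $(x_j)_{j\ne i}$ satisfies

$$\sum_{j\in\mathcal S}|x_j-p|\le C\big(p\delta|\mathcal S|+\sqrt{p|\mathcal S|}+1/d\big)\qquad\text{for all }\mathcal S\subseteq[n]\setminus\{i\}. \tag{15}$$

We claim that its contrasts under $(\hat z,\hat P)$ and under $(z,P)$ differ by $O(\varrho)$.

First, $\phi(x,P_{kr})-\phi(x,P_{\ell r})=w_r(x-p)+O(p\delta^2)$, since the value at $x=p$ is a difference of two Kullback–Leibler divergences. By (15), changing $z$ to $\hat z$ costs $O(\gamma\epsilon+\sqrt{\gamma\epsilon}+1/d)$. Next, $\partial_t\phi(x,t)=(x-t)/(t(1-t))$, and (15) gives $\sum_j|x_j-p|\le C\lambda$. By (a), changing $P$ to $\hat P$ costs at most $C(\lambda/p)\max|\hat P-P|\le C\varrho$. This proves the claim.

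We now check (15) for the row $X_i$ of a tame vertex. Let $g=\Pi e_i$, so that $\|g\|\le C/\sqrt n$ and $\|Eg\|\le C\sqrt p$. Since $He_i=Mg+Eg$,

$$H_{ij}=p\,\mathbf 1^\top g+O(p\delta)+(Eg)_j .$$

Sum over $j$ and use $(H\mathbf 1)_i=D_i-(N\mathbf 1)_i=d+O(\lambda)$. This gives $\mathbf 1^\top g=1+O(\delta)$, so $H_i$ satisfies (15). For $\chi=1$, (14) and tameness give $|\omega_i|\le C\lambda$, so $X_i$ satisfies (15) too.

Finally, the contrast of $X_i$ under $(z,P)$ is $T_{k\ell}+\sum_{j\ne i}(X_{ij}-A_{ij})w_{z_j}$. For $\chi=0$ this is the required expression. For $\chi=1$ the sum equals $\sum_{j\ne i}(H'_{ij}-A_{ij})a^{k\ell}_{z_j}$, and (14) lets us replace $H'$ by $H$.

(c) Discard the bad vertices and those that are not $c_1$-typical. Every remaining vertex has $\|(E\Pi_*U)_i\|\le C\lambda/\sqrt n$. Moreover $\|E\Pi_*^\perp U\|_F/\lambda\le C/\gamma$. By (13), if $L$ is large, at most $Cn/\gamma^2$ remaining vertices have $\|U_i\|>2L/\sqrt n$. Discard these.

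Also discard the vertices with $|(N\mathbf 1)_i|>\lambda$, or with $|(NZa^{k\ell})_i|>c'\gamma$ for some pair, where $c'$ is a small constant. By (12) there are at most $Cn/\gamma^2$ of them. In total we have discarded at most $C(n/\gamma^2+1)$ vertices.

Each remaining vertex is tame, and the sum in (b) equals $-(NZa^{k\ell})_i+O(1)$. Its fitted contrasts are therefore at least $c\gamma-c'\gamma-C(c_*\gamma+\sqrt\gamma)$. This is positive when $c'$ and $c_*$ are small. ∎

## 5. Deleting one vertex

Fix $i$ with $z_i=k$, and let $x=Ae_i$. Let $A_0$ and $M_0$ be $A$ and $M$ with row and column $i$ set to zero. Let $\Pi_0$ project onto the range of $M_0$, and put $G=A_0-\mathbb EA_0$.

Let $B$ be the capped matrix of $A_0$, with degrees and threshold recomputed. Let $U_B$ contain its $K$ leading eigenvectors, chosen as a function of $A_0$ and with zero $i$th row. All these objects are independent of $x$.

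Suppose $\mathcal E$ holds and $i$ is not bad. Deleting the edges at $i$ changes $\tau$ by a factor $1+O(1/n)$ and does not change the degree of any heavy vertex. So the weights of heavy vertices change by a factor $1+O(1/n)$, and all other weights remain $1$. Heavy vertices exist only if $d\le\log n$. Hence

$$\tilde A=B+xe_i^\top+e_ix^\top+\Gamma,\qquad\|\Gamma\|\le \frac{C\log n}n\le \frac C{\sqrt n},\qquad\|B-M_0\|\le C_1\sqrt d, \tag{16}$$

where $C_1$ is a constant and $\Gamma$ has zero $i$th row and column. Also $\|x\|\le C\sqrt d$ and $\|\tilde A-M_0\|\le C\sqrt d$.

Put $u=U^\top e_i$, $U^0=U-e_iu^\top$, $U^1=\Pi_BU^0$, $U^2=\Pi_B^\perp U^0$ and $x_\perp=\Pi_B^\perp x$. The superscripts are indices. The eigenvalue equation gives

$$u^\top\Lambda=x^\top U^0,\qquad U^2\Lambda=x_\perp u^\top+BU^2+\Pi_B^\perp\Gamma U^0 .$$

By (11), $\|BU^2\|\le C\gamma^{-1/2}\|U^2\Lambda\|$. Therefore

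$$\|U^2\Lambda\|\le C(\sqrt d\,\|u\|+n^{-1/2}),\qquad\|U^2\Lambda-x_\perp u^\top\|\le C(\sqrt{d/\gamma}\,\|u\|+n^{-1/2}). \tag{17}$$

Since $\Pi_B^\perp U=e_iu^\top+U^2$, there is an orthogonal matrix $O$ with

$$\|\Pi-\Pi_B\|+\|U-U_BO\|_F\le C(\|u\|+n^{-1/2}). \tag{18}$$

### 5.1 Large spectral rows are rare

**Lemma 8.** *If $L$ is large enough, then $\mathbb E\big[\mathbf 1_{\mathcal E}\sum_j(\sqrt n\|U_j\|/L-1)_+^2\big]\le Cne^{-2S\gamma}$.*

*Proof.* In this proof, $c$ and $C$ do not depend on $L$. Let $t=L/\sqrt n$. A bar denotes projection of each row onto the ball of radius $t$. This map is $1$-Lipschitz and commutes with rotations. Put

$$\Theta=U-\bar U,\qquad \Psi_i=\|\bar U_B^\top(x-\mathbb Ex)\|/(t\lambda).$$

Work on $\mathcal E$. If $i$ is not bad, then $\|E_i\|\le C\sqrt d$, and (18) gives

$$\|(E\bar U)_i\|\le t\lambda\Psi_i+C\sqrt d\,(\|U_i\|+n^{-1/2}).$$

Insert this in (13) and absorb the term $C\gamma^{-1/2}\|U_i\|$. For large $L$ we obtain

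$$\|\Theta_i\|=(\|U_i\|-t)_+\le t(C\Psi_i-1/2)_++C\|(E\Theta)_i\|/\lambda .$$

If $i$ is bad, the same bound holds with $D_i+d$ in place of $\Psi_i$, because $\|(E\bar U)_i\|\le t(D_i+d)$.

Square and sum over $i$. The last terms contribute at most $C\|\Theta\|_F^2/\gamma$ and can be absorbed. Thus

$$\|\Theta\|_F^2/t^2\le C\sum_i\Psi_i^2\mathbf 1\{\Psi_i>c\}+C\sum_{i\text{ bad}}(D_i+d)^2 .$$

The second sum is controlled by (10). For the first, condition only on $A_0$. Each column of $\bar U_B/t$ has entries bounded by $1$ and squared norm at most $n/L^2$. The Bernoulli moment generating function at $\pm\theta\delta$ therefore gives

$$\mathbb E\exp(\theta\gamma\Psi_i/\sqrt K)\le2K\exp(\gamma\theta^2e^\theta/L^2).$$

Choose $\theta$ large, and then $L^2\ge\theta^2e^\theta$. It follows that $\mathbb E\Psi_i^2\mathbf 1\{\Psi_i>c\}\le e^{-2S\gamma}$. ∎

Call $i$ *regular* if $\mathcal E$ holds, $i$ is not bad and is $L$-typical, $\|U_i\|\le2L/\sqrt n$, and every neighbour $j$ of $i$ has $\|U_j\|\le2L/(\delta\sqrt n)$.

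A vertex $j$ violating the last bound contributes at least $\delta^{-2}$ to the sum in Lemma 8. It has at most $\tau_0$ neighbours that are not bad, and $\tau_0\delta^2\le C\gamma$. Together with Lemma 6 and the bound on atypical counts, this shows that **the expected fraction of irregular vertices is negligible** when $L$ is large.

### 5.2 Expansion of the spectral contrast

Let $a\in\mathbb R^K$ be deterministic with $\|a\|\le C\delta$, and let $\hat q_r=b_r/n_r'$. Define vectors that vanish at $i$ and, for $j\ne i$, have entries

$$f_j=a_{z_j},\qquad\bar x_j=\hat q_{z_j},\qquad v_j=(P^{-1}a)_{z_j}/n'_{z_j},\qquad h_j=(P^{-1}\hat q)_{z_j}/n'_{z_j}.$$

Put $x^\circ=x-\bar x$. For $L$-typical $b$ we have $\hat q=p\mathbf 1+O(p\delta)$. So (5) gives

$$f=M_0v,\qquad\bar x=M_0h,\qquad\|v\|\le C\sqrt n/d,\qquad\|h\|\le C/\sqrt n. \tag{19}$$

When $\|B-M_0\|\le C_1\sqrt d$, (11) and (19) yield

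$$\|\Pi_B^\perp f\|\le C/\sqrt p,\qquad\|\Pi_B^\perp\bar x\|\le C\sqrt p. \tag{20}$$

Let $\varepsilon^0=-\Pi_B^\perp f$ in that case, and $\varepsilon^0=0$ otherwise. Let $\varepsilon_j=\varepsilon_j^0\mathbf 1\{|\varepsilon_j^0|\le L_1\}$ for a large constant $L_1$. Both vectors are functions of $A_0$. Define

$$Y(a)=x^\top\varepsilon+\kappa(\hat q)\,h^\top v,\qquad\zeta=\min\big(1,\sqrt n\,\|\Pi_Bx^\circ\|/\lambda\big).$$

**Lemma 9.** *If $i$ is regular, then $\sum_{j\ne i}(H_{ij}-A_{ij})a_{z_j}=Y(a)+O(\eta+\zeta)$.*

*Proof.* By (17) and $\|u\|\le C/\sqrt n$,

$$\|U^2\Lambda\|\le C\sqrt p,\qquad\|U^2\|\le C/\sqrt{n\gamma},\qquad\|U^2\Lambda-x_\perp u^\top\|\le C\sqrt{p/\gamma}.$$

We have $\sum_{j\ne i}H_{ij}a_{z_j}=x^\top U^0U^{0\top}f$, and

$$U^0U^{0\top}=U^1U^{1\top}-U^2U^{2\top}+U^0U^{2\top}+U^2U^{0\top}.$$

The columns of $U^1$ lie in the $K$-dimensional range of $\Pi_B$, and $U^{1\top}U^1=I-uu^\top-U^{2\top}U^2=I+O(1/n)$. So the first two terms sum to $\Pi_B+O(1/n)$ in norm. They contribute $x^\top\Pi_Bf+O(\sqrt p\,\delta)$.

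The third term contributes $u^\top(U^2\Lambda)^\top f=O(\sqrt p\,\delta)$. Since $\|\Lambda^{-1}U^\top f\|\le C\sqrt n/d$, the fourth contributes

$$x^\top(U^2\Lambda)\Lambda^{-1}U^\top f=\|x_\perp\|^2\,u^\top\Lambda^{-1}U^\top f+O(\gamma^{-1/2}).$$

For a neighbour $j$ of $i$, regularity and (18) give $\|\Pi_Be_j\|\le C/(\delta\sqrt n)$. Hence $|\varepsilon_j^0|\le L_1$ if $L_1$ is large. It follows that $x^\top\Pi_Bf-x^\top f=x^\top\varepsilon$.

It remains to compare $\|x_\perp\|^2u^\top\Lambda^{-1}U^\top f$ with $\kappa(\hat q)h^\top v$. Both are $O(1)$, so we may assume $\zeta<1$. The bound $\|\tilde A-M_0\|\le C\sqrt d$ gives $\Lambda^{-1}U^\top M_0=U^\top+O(\gamma^{-1/2})$. Also $\|U^\top x^\circ\|\le\|\Pi_Bx^\circ\|+C\sqrt d\,\|U^2\|$. Using $u=\Lambda^{-1}U^\top(M_0h+x^\circ)$, we get

$$u=U^\top h+O\big((\eta+\zeta)/\sqrt n\big),\qquad\Lambda^{-1}U^\top f=U^\top v+O(\eta\sqrt n/d).$$

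Since $\|\Pi-\Pi_0\|\le C\gamma^{-1/2}$, it follows that $u^\top\Lambda^{-1}U^\top f=h^\top v+O((\eta+\zeta)/d)$.

Finally, $\|x_\perp-x^\circ\|\le\|\Pi_Bx^\circ\|+\|\Pi_B^\perp\bar x\|\le C\sqrt d\,(\zeta+\eta)$, and $\|x^\circ\|^2=\kappa(\hat q)+O(p)$. So $\|x_\perp\|^2=\kappa(\hat q)+O(d(\eta+\zeta))$. Multiplying the two estimates completes the proof. ∎

### 5.3 The conditional law of $Y$

Given $(b,A_0)$, the neighbours of $i$ in the different communities are independent uniform samples without replacement, of sizes $b_r$. We use two classical facts about the sum of such a sample from a population $(e_j)$ with mean $\bar e$.

* Its moment generating function is at most that of the corresponding sum sampled with replacement [13, Theorem 4].
* Let $\sigma^2$ be its variance, and suppose the sample and its complement both grow. Then the sum is asymptotically normal provided that, for every $t>0$, $\sum_j(e_j-\bar e)^2\mathbf 1\{|e_j-\bar e|>t\sigma\}=o\big(\sum_j(e_j-\bar e)^2\big)$ [14].

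Let $b$ be $L$-typical, and let $e$ be an $A_0$-measurable vector with bounded entries. For fixed $\theta\in\mathbb R$, the first fact gives

$$\mathbb E[\exp(\theta e^\top x^\circ)\mid b,A_0]\le\exp\Big(\sum_j\bar x_j\big(\exp(\theta e_j)-1-\theta e_j\big)\Big)\le\exp(C_\theta\,p\|e\|^2). \tag{21}$$

**Lemma 10.** *(a) For $L$-typical $b$ and fixed $\theta$, we have $\mathbb E[e^{\theta Y(a)}\mid b]\le C_\theta$ and $\mathbb E[\zeta^2\mid b]\le C/\gamma$.*

*(b) If $\gamma=o(n)$, the law of $(Y(a^{k\ell})-m_{k\ell})/s_{k\ell}$ given $b$ tends to $N(0,1)$ along every sequence $b\in\mathcal N_\ell$.*

*Proof.* (a) By (20), $p\|\varepsilon^0\|^2\le C$ and $|\bar x^\top\varepsilon^0|=|\langle\Pi_B^\perp\bar x,\varepsilon^0\rangle|\le C$. Moreover

$$|\bar x^\top(\varepsilon-\varepsilon^0)|\le Cp\|\varepsilon-\varepsilon^0\|^2/L_1\le C. \tag{22}$$

Hence $Y(a)=\varepsilon^\top x^\circ+O(1)$, and (21) applies. The conditional covariance matrix of $x^\circ$ has norm at most $Cp$. So $\mathbb E[\|\Pi_Bx^\circ\|^2\mid b,A_0]\le CKp$, which gives the bound on $\zeta$.

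(b) Fix the sequence $b$, so that $h$ is deterministic. The symbol $o_{\mathbb P}$ below refers to the law of $A_0$, which is unaffected by conditioning on $b$. We may verify such statements on the event that $\mathcal E$ holds and $i$ is not bad, since its unconditional probability tends to one.

*Linearization.* Let $g$ be a deterministic vector in the range of $M_0$, so that $\|g\|_\infty\le C\|g\|/\sqrt n$. Write

$$\Pi_B^\perp M_0g=\Pi_B^\perp Bg-\Pi_B^\perp(B-M_0)g.$$

By (11), the first term has norm at most $C\sqrt{d/\gamma}\,\|g\|$. By (E2), $(B-M_0)g=Gg+O(\|g\|)$. Direct computation gives $\mathbb E\|Gg\|^2\le d\|g\|^2$ and $\mathbb E\|\Pi_0Gg\|^2\le2Kp\|g\|^2$. Using $\|\Pi_B-\Pi_0\|\le C\gamma^{-1/2}$, we conclude that

$$\Pi_B^\perp M_0g=-Gg+o_{\mathbb P}(\sqrt d\,\|g\|),\qquad\Pi_0Gg=o_{\mathbb P}(\sqrt d\,\|g\|). \tag{23}$$

*Quadratic forms.* Let $g,g'$ be two such vectors, with values $g_{(r)},g'_{(r)}$ on community $r$. We have $\mathbb E(Gg)_j^4\le Cd^2\|g\|_\infty^4$. The products $(Gg)_j(Gg')_j$ at two different vertices share only one edge variable. Conditioning on that variable bounds their covariance by $p\|g\|_\infty^2\|g'\|_\infty^2$. Chebyshev's inequality now gives

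$$\sum_{j:z_j=r}(Gg)_j(Gg')_j=n_r\sum_{r'}n_{r'}P_{rr'}(1-P_{rr'})g_{(r')}g'_{(r')}+o_{\mathbb P}(d\|g\|\|g'\|). \tag{24}$$

*Lindeberg condition.* The fourth-moment bound gives $\mathbb E\,p\sum_j(Gv)_j^4\le C/d$. For real $s,s'$ and $t>0$,

$$s^2\mathbf 1\{|s|>t\}\le4s'^2\mathbf 1\{|s'|>t/2\}+4(s-s')^2.$$

So every vector $e=Gv+o_{\mathbb P}(p^{-1/2})$ satisfies

$$p\sum_je_j^2\mathbf 1\{|e_j|>t\}=o_{\mathbb P}(1)\qquad\text{for all }t>0. \tag{25}$$

By (23) this applies to $\varepsilon^0$. Hence $p\|\varepsilon-\varepsilon^0\|^2=o_{\mathbb P}(1)$. The community-centred vector $\varepsilon-\Pi_0\varepsilon$ therefore also equals $Gv+o_{\mathbb P}(p^{-1/2})$ and satisfies (25).

*The limit.* Note that $P^{-1}a^{k\ell}=y+o(1/p)$ and $P^{-1}\hat q=P^{-1}q+o(1)$. By (24), the contribution of community $r$ to $\varepsilon^\top x^\circ$ has conditional variance

$$n_rq_r(1-q_r)\sum_{r'}P_{rr'}(1-P_{rr'})\,y_{r'}^2/n_{r'}+o_{\mathbb P}(1).$$

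The main terms are of order one and sum to $s_{k\ell}^2$. By (25), the central limit theorem above applies in each community. So $\varepsilon^\top x^\circ/s_{k\ell}$ tends in law to $N(0,1)$.

For the mean, (22)–(24) give

$$\bar x^\top\varepsilon=-\langle Gh,Gv\rangle+o_{\mathbb P}(1)=-\sum_r\kappa(P_{r\cdot})(P^{-1}q)_r\,y_r/n_r+o_{\mathbb P}(1).$$

Also $\kappa(\hat q)h^\top v=\kappa(q)\sum_r(P^{-1}q)_ry_r/n_r+o(1)$. These two terms add up to $m_{k\ell}+o_{\mathbb P}(1)$. ∎

## 6. Proof of Theorem 1(a) and (b)

Let $\mathcal H$ be the event that the initial error is at most $C_0/\gamma$ or at most $c_*$, according to the claim being proved. Rename the estimated labels so that the identity permutation is optimal for $\hat z^{(0)}$.

On $\mathcal H\cap\mathcal E$, Lemma 7(c) applies to every update, and the identity remains optimal. The input to the last update has $\gamma\epsilon\le C$. If there are at least two updates, it has $\gamma\epsilon\le C\eta^2$.

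A regular vertex is tame unless $|(N\mathbf 1)_i|>\lambda$. Lemma 9 with $a=\delta\mathbf 1$ gives $\delta(N\mathbf 1)_i=-Y(\delta\mathbf 1)+O(1)$. So this exception forces $|Y(\delta\mathbf 1)|>\gamma/2$. By Lemma 10(a) with $\theta=\pm4S$, its probability is negligible.

Let $\Xi_0$ be the largest absolute entry of $Z^\top GZ$. It is independent of $b$, and $\Xi\le\Xi_0+2L\lambda$ for typical $b$. Each entry of $Z^\top GZ$ is a sum of independent centred terms bounded by $2$, with variance at most $2n^2p$. Hence, for fixed $\theta$,

$$\mathbb Ee^{\theta\delta\Xi_0/n}\le C_\theta,\qquad\mathbb E(\delta\Xi_0/n)^2\le C\gamma/n. \tag{26}$$

Using these moments, instead of a bound on $\Xi$ valid outside a negligible event, removes the restriction $np^2=O(1)$.

Put $\Delta=C(\eta+\zeta+\delta\Xi_0/n)$. For the first claim of (a), add a constant to $\Delta$. By Lemmas 7(b) and 9, on $\mathcal H$ the last fitted contrast at a regular, tame vertex lies within $\Delta$ of $T_{k\ell}+Y(a^{k\ell})$. Define

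$$\mathsf p_i^\pm=\mathbb P\Big\{b\text{ is $L$-typical and }\min_{\ell\ne k}\big(T_{k\ell}+Y(a^{k\ell})\mp2\Delta\big)\le0\Big\}.$$

These probabilities involve neither the initializer nor the number of updates, and

$$\frac1n\sum_i\mathsf p_i^--\mathbb P(\mathcal H^c)-o(R_*)\le\mathbb E\,\mathrm{Mis}(\hat z,z)\le\frac1n\sum_i\mathsf p_i^++\mathbb P(\mathcal H^c)+o(R_*).$$

Lemma 10(a), (26) and Cauchy–Schwarz verify the moment hypothesis of Lemma 5. So $\mathsf p_i^+\le CR_*$, which proves (a).

In case (b) we have $\eta\to0$, and $\Delta\to0$ in probability given any typical $b$. Lemmas 10(b) and 5 then give $n^{-1}\sum_i\mathsf p_i^\pm=R_{\rm sp}+o(R_*)$. Finally, $R_{\rm sp}\asymp R_*$ by (8) and the bounds on $m_{k\ell}$ and $s_{k\ell}$. ∎

## 7. The minimax risk and the spectral loss

Assume $\gamma=o(n)$ throughout this section.

### 7.1 Two comparisons

Let $F_k^\nu$ be the analogue of $F_k$ with $\nu_r$ trials, where $|\nu_r-n_r|\le t_n+1$. Let $\mathcal C$ be the set of $b$ with $|b_r-n_rp|\le L'\lambda$ for all $r$. For a large constant $L'$, its complement is negligible under all these laws.

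On $\mathcal C$, adding one trial in community $r$ multiplies the mass by

$$\frac{(\nu_r+1)(1-P_{kr})}{\nu_r+1-b_r}=1+O(p\delta).$$

Since $t_np\delta\to0$ by (4),

$$F_k^\nu=(1+o(1))F_k\qquad\text{uniformly on }\mathcal C. \tag{27}$$

Next, $\sum_{k<\ell}\min(\pi_kF_k,\pi_\ell F_\ell)$ differs from the summand of $R_{\rm B}$ by at most $K^2$ times the third largest $\pi_kF_k$. For $K=2$ they are equal. By Lemma 4 and (8),

$$R_{\rm B}=\sum_{k<\ell}\sum_b\min(\pi_kF_k,\pi_\ell F_\ell)+o(R_*)\asymp R_*. \tag{28}$$

By (27), changing the trial numbers as above and the prior by factors $1+o(1)$ changes $R_{\rm B}$ only by a factor $1+o(1)$.

Now let $m$ be any antisymmetric array and $s$ any positive symmetric array, with $m$, $s$ and $1/s$ bounded. The parameters (2) qualify, because exchanging $k$ and $\ell$ fixes $q$ and negates $y$. For a pair $k<\ell$, put

$$u=\log\frac{\pi_kF_k}{\pi_\ell F_\ell},\qquad\mu=m_{k\ell}-\log\frac{\pi_k}{\pi_\ell}.$$

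By (27) and (8), the two terms of (3) for this pair sum, up to a negligible error, to

$$\sum_b\Big[\pi_kF_k\,\Phi\Big(-\frac{u+\mu}{s_{k\ell}}\Big)+\pi_\ell F_\ell\,\Phi\Big(\frac{u+\mu}{s_{k\ell}}\Big)\Big].$$

Subtracting (28) gives

$$\mathcal R(m,s)-R_{\rm B}=\sum_{k<\ell}\sum_b|\pi_kF_k-\pi_\ell F_\ell|\ \Phi\Big(-\frac{|u|+\mu\operatorname{sgn}u}{s_{k\ell}}\Big)+o(R_*). \tag{29}$$

### 7.2 Proof of Theorem 2

Every labeling in $\mathcal Z$ satisfies (A) with $c_0/2$ in place of $c_0$. All of them have the same $R_{\rm B}$ up to $1+o(1)$.

**Upper bound.** It suffices to treat an arbitrary sequence of true labelings. For each vertex $i$, do the following.

1. Remove $i$. Run approximate $K$-means and one update on the remaining graph. Call the resulting labels $\hat z$, their community sizes $\hat n_k$, and their block fit $\hat P$.
2. Rename these labels to maximize agreement with the $K$-means labels of the full graph.
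3. Give $i$ the label maximizing $\sum_{j\ne i}\phi(A_{ij},\hat P_{k\hat z_j})+\log\hat n_k+\vartheta\xi_k$, where the $\xi_k$ are independent standard normal variables.

Let $\mathcal E_i$ be the good event for the graph without $i$. On $\mathcal E\cap\mathcal E_i$, both labelings in step 2 have error $o(1)$. So step 2 recovers the true names up to one permutation that does not depend on $i$. We may therefore analyse step 3 with $\hat z$ aligned to $z$. Then $(\hat z,\hat P)$ is a function of $A_0$.

On $\mathcal E_i$, Lemma 7 gives $\gamma\epsilon\le C\eta^2$ and $\max|\hat P-P|\le C\varrho_0/(n\delta)$, where $\varrho_0=\eta+\delta\Xi_0/n\le C\sqrt\gamma$. Write the contrast in step 3 as

$$T_{k\ell}+\log(\pi_k/\pi_\ell)+\vartheta(\xi_k-\xi_\ell)+Y',$$

and set $Y'=0$ off $\mathcal E_i$.

For typical $b$, the row $\bar x$ satisfies (15). The claim following (15) therefore gives $Y'=e^\top x^\circ+O(\varrho_0)$. Here $e_j=\hat w_{\hat z_j}-w_{z_j}$, and $\hat w$ is the fitted version of $w$. The entries of $e$ are bounded, and $p\|e\|^2\le C(\gamma\epsilon+\varrho_0^2/\gamma)\le C\varrho_0$. By (21) and (26),

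$$\mathbb E[\cosh Y'\mid b]\le\mathbb Ee^{C\varrho_0}\to1 .$$

Thus $Y'$ has a bounded exponential moment and tends to zero in conditional probability.

By Lemma 5, the risk is at most $\mathcal R(m,s)+o(R_*)$, with $m_{k\ell}=\log(\pi_k/\pi_\ell)$ and $s_{k\ell}=\sqrt2\vartheta$. In (29) we now have $\mu=0$. Also $(e^{|u|}-1)\Phi(-|u|/s)\le Cs$ for $0<s\le2$. By (28), the risk is at most $(1+C\vartheta+o(1))R_{\rm B}$. Since $\vartheta$ is arbitrary, the upper bound follows.

**Lower bound.** Draw the vector of community sizes uniformly from those allowed in $\mathcal Z$. Then draw $z'$ uniformly among labelings with these sizes. The prior mass of a labeling is proportional to the product of the factorials of its sizes.

Fix $i$, and let $\nu$ be the sizes of $z'_{-i}$. Since $t_n\to\infty$, with probability $1-o(1)$ all $K$ values of $z_i'$ are compatible with $z'_{-i}$. In that case $\mathbb P(z_i'=k\mid z'_{-i})$ is proportional to $\nu_k+1$, so it equals $(1+o(1))\pi_k$. Given $z'_{-i}$, the count vector of $i$ is sufficient for $z'_i$ and has law $F_k^\nu$ under label $k$. By (27), every guess of $z_i'$ from $(A,z'_{-i})$ errs with probability at least $(1-o(1))R_{\rm B}$.

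Given an estimator $\hat z$, define such a guess $\tilde z_i$ as follows.

* Suppose some permutation $\sigma$ makes $\sigma(\hat z)$ disagree with $z'$ at no more than $c_0n/8$ vertices other than $i$. Put $\tilde z_i=\sigma(\hat z_i)$. All communities have at least $c_0n/2$ vertices, so this $\sigma$ is the unique permutation attaining $\mathrm{Mis}(\hat z,z')$.
* Otherwise, let $\tilde z_i$ be the oracle's label. This case occurs only if $\mathrm{Mis}(\hat z,z')>c_0/8$.

By (E4), the oracle makes $o(n)$ errors on $\mathcal E$. On that event,

$$\frac1n\#\{i:\tilde z_i\ne z_i'\}\le\mathrm{Mis}(\hat z,z')+o(1)\,\mathbf 1\{\mathrm{Mis}(\hat z,z')>c_0/8\}\le(1+o(1))\,\mathrm{Mis}(\hat z,z').$$

Taking expectations shows that the prior average of the risk of $\hat z$ is at least $(1-o(1))R_{\rm B}$. ∎

### 7.3 Proof of Corollary 3

(i) In (29), keep only a pair with $J_{k\ell}=J$ and the vectors $b$ with $1<u<1+L_0$. By (6) and (7), they contribute at least $cR_*$.

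(ii) If $\delta\to0$, the Berry–Esseen error is $o(\gamma^{-1/2})$. So on bounded intervals $\sqrt V\,Q(T\in\cdot)$ converges to $\Phi'(0)$ times Lebesgue measure. Use (6), and control the tails by (7). For bounded $m$ and bounded $s\ge0$ this gives

$$\mathbb P_k(T+m+s\xi\le0)\sim\frac{\Phi'(0)e^{-J_{k\ell}}}{\sqrt V}\int e^{\alpha t}\,\mathbb P(t+m+s\xi\le0)\,dt=\frac{\Phi'(0)e^{-J_{k\ell}}}{\alpha\sqrt V}\,e^{-\alpha m+\alpha^2s^2/2}.$$

The same formula holds with a strict inequality, and with $n_r$ trials.

Since $\psi''$ is constant up to a factor $1+O(\delta)$, we have $\alpha\to1/2$. Now $m_{k\ell}\to0$ and (9) give the first claim. If all $\pi_k\to1/K$, then Lemma 4 and (28) show that both $R_{\rm or}$ and $R_{\rm B}$ are asymptotic to $K^{-1}\sum_{k}\sum_{\ell\ne k}\mathbb P_k(T_{k\ell}\le0)$. This gives the second claim.

(iii) By symmetry, $\alpha=1/2$ and $m_{k\ell}=0$. We also have $q_r\sim p/2$, $w_k\to\log4$ and $s_{k\ell}^2/w_k^2\to20/9$. Formula (1) becomes

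$$T_{k\ell}=w_k(b_k-b_\ell)+\log\frac{1-p/4}{1-p}.$$

The last term is positive and tends to zero. So the oracle errs exactly when $b_k-b_\ell<0$.

By the local limit theorem for Bernoulli sums, $\sqrt V\,Q(b_k-b_\ell=j)$ has a positive limit that does not depend on the fixed integer $j$. By (6), (7) and dominated convergence, the ratio $R_{\rm sp}/R_{\rm or}$ tends to $\sum_j2^j\Phi(-3j/\sqrt{20})$ divided by $\sum_{j<0}2^j=1$. ∎
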